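# Phase slips and unreliable dynamics in weakly driven coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Shea-Brown and Young found in simulations that two pulse-coupled phase oscillators can respond unreliably to a white-noise stimulus, most readily at the onset of 1:1 phase locking. We prove this for their model with sufficiently narrow pulses and determine the size of the effect. For a stimulus of small amplitude $\epsilon$, and throughout a window of width $O(\epsilon^{4/3})$ around the onset, the top Lyapunov exponent is asymptotic to an explicit positive multiple of $\epsilon^{2/3}\log(1/\epsilon)$. This follows from a general formula for torus flows with a saddle-node cycle. The expansion is produced by phase slips and requires no shear.

---

Suppose that the same fluctuating signal drives two copies of a system started in different states. Do the copies end up behaving alike? If so, the system is called reliable. The standard test is the sign of the top Lyapunov exponent $\lambda_{\max}$.

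A single oscillator with weak input is typically reliable [3]. Lin, Shea-Brown and Young [1,2] gave numerical evidence that a coupled pair need not be. They saw a "triple point" at the onset of phase locking, where the unreliable region appears to reach zero stimulus amplitude. They proposed shear-induced chaos [4] as the explanation.

Positive exponents have since been proved for a sheared cycle with specially chosen noise [5], for the Hopf normal form with large shear [6], and for several examples with computer assistance [7]. General lower bounds are available for volume-preserving and weakly damped conservative systems [10]. The closest sharp results give $\lambda_{\max}\sim C\epsilon^{2/3}$ for flows with a continuous family of sheared periodic orbits [8,9]. These theorems do not cover the triple point. To our knowledge, unreliability of the network in [1] has not previously been proved for any parameter values.

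**The main results are as follows.** **(1)** With narrow pulses, the network is unreliable at the onset of locking for every sufficiently weak stimulus. Reliable parameters accumulate at the same point. **(2)** The exponent there has order $\epsilon^{2/3}\log(1/\epsilon)$. We find its leading coefficient across the critical window, for general flows on the torus. **(3)** The cause is a delay in spike timing left by each phase slip. For symmetric pulses, the shear on the critical cycle is exactly zero.

## I. THE TWO-CELL NETWORK

The model of [1] is
$$
\begin{aligned}
d\theta_1&=[\omega_1+a_{\rm fb}\,g(\theta_2)z(\theta_1)]\,dt+\epsilon z(\theta_1)\circ dW,\\
d\theta_2&=[\omega_2+a_{\rm ff}\,g(\theta_1)z(\theta_2)]\,dt,
\end{aligned}\tag{1}
$$
where $\theta_i\in\mathbb S^1=\mathbb R/\mathbb Z$ and $z(\theta)=(1-\cos2\pi\theta)/2\pi$. Cell $i$ spikes when $\theta_i=0$. The pulse is $g(\theta)=b^{-1}g_1(\theta/b)$ for $|\theta|\le\frac12$. Its profile $g_1\ge0$ is $C^\infty$, is supported in $[-1,1]$, and has integral 1.

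Define
$$
m(\alpha)=\sqrt{2\pi}\int_0^\infty h^{-1/2}e^{-2\alpha h-h^3/6}\,dh .\tag{2}
$$

**THEOREM 1 (The triple point).** *Fix $g_1$, $0<\omega_1<\omega_2$ and $a_{\rm ff}>0$. For all sufficiently small $b>0$, 1:1 locking of the zero-input system begins with a saddle-node bifurcation at some $a_{\rm fb}=a^*(b)$, and*
$$
\lim_{b\to0}a^*(b)=2\omega_2\cot\Big(\frac{\omega_1}{\omega_2}\operatorname{arccot}\frac{a_{\rm ff}}{2\omega_1}\Big).\tag{3}
$$
*For each such $b$, the following hold as $\epsilon\to0$.*

*(a) There are $C_1,C_2>0$ such that, for every $K$ and uniformly for $|a_{\rm fb}-a^*|\le K\epsilon^{4/3}$,*
$$
\lambda_{\max}=(1+o(1))\,\frac{C_1\,\epsilon^{2/3}\log(1/\epsilon)}{m\big(C_2(a^*-a_{\rm fb})\epsilon^{-4/3}\big)}>0 .
$$

*(b) For each fixed $a_{\rm fb}>a^*$ close enough to $a^*$, $\limsup\epsilon^{-2}\lambda_{\max}<0$.*

*(c) If the zero-input rotation number is Diophantine, then $\lambda_{\max}=O(\epsilon^2)$. Such values of $a_{\rm fb}$ accumulate at $a^*$ from below.*

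For the values $\omega_1=1$, $\omega_2=1.1$, $a_{\rm ff}=1$ used in [1], the right side of (3) is about $1.39$. The triple point reported there is near $1.4$.

The thresholds for $b$ and $\epsilon$ are not quantified. In particular, we do not claim to cover the width $b\approx0.05$ or the order-one amplitudes simulated in [1]. For a given wider pulse, Theorem 2 gives sufficient conditions for unreliability that can be checked on the zero-input flow.

## II. RANDOM ATTRACTORS NEAR A SADDLE-NODE CYCLE

**Background.** Let $X,Y,Z$ be $C^\infty$ vector fields on $\mathbb T^2$, and consider
$$
dq=(X+\delta Y)\,dt+\epsilon Z\circ dW.\tag{4}
$$
Each ergodic stationary measure $\mu$ has two nonrandom Lyapunov exponents $\lambda_{\max}\ge\lambda_{\min}$ [12]. All our estimates hold uniformly over such measures.

If $\lambda_{\max}<0$, the sample measures, obtained by conditioning $\mu$ on the past input, have finite support [13]. If $\lambda_{\max}>0$ and $\mu$ has a density, they are random SRB measures [14].

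**Two hypotheses.** The first describes the edge of a locking interval.

**(H1)** $X$ has a closed orbit $\Gamma$, of period $T$, to which every other orbit converges in both time directions. The return map to a transversal $\Sigma$ is $f(x)=x+cx^2+O(x^3)$, with $c>0$.

Let $\ell$ be the covector field along $\Gamma$ that annihilates $X$, is invariant under the linearized flow, and equals $dx$ on $\Sigma$.

**(H2)** The transverse response $\ell(Z)$ is not constant along $\Gamma$.

Integrating along $\Gamma$, put
$$
D=\int_0^T\ell(Z)^2dt,\qquad \beta=\int_0^T\ell(Y)\,dt,\qquad
\eta=(c^2D\epsilon^2)^{1/3},\qquad \alpha=\frac{c\beta\delta}{\eta^2}.
$$
By variation of constants, $\beta$ is the $\delta$-derivative of the return map at its fixed point.

**The slip delay.** An orbit $O\ne\Gamma$ leaves $\Gamma$ on one side and returns on the other. We call this a phase slip. Let $t_n$ and $x_n$, $n\in\mathbb Z$, be the times and positions at which $O$ crosses $\Sigma$.

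These orbits form a circle. It carries the Fatou coordinate $\zeta\in\mathbb S^1$, defined up to rotation by
$$
\zeta(O)-\zeta(O')=\lim_{n\to-\infty}\Big(\frac1{cx_n(O)}-\frac1{cx_n(O')}\Big)\pmod 1 .
$$
Define the *slip delay* $\Phi$ and the number $p\in[0,1]$ by
$$
\Phi(\zeta)=\lim_{N\to\infty}(t_N-t_{-N})\in\mathbb R/T\mathbb Z,\qquad
p=\operatorname{Leb}\{\zeta:\Phi'(\zeta)\ne0\}.\tag{5}
$$
We show below that these limits exist and that $\Phi$ is smooth. Thus $p>0$ unless $\Phi$ is constant. The function $\Phi$ is a return-time counterpart of the classical saddle-node transition map [16].

**THEOREM 2 (Expansion by phase slips).** *Assume (H1) and (H2). For every $K$, uniformly for $|\delta|\le K\epsilon^{4/3}$ as $\epsilon\to0$,*
$$
\lambda_{\max}=\Big(\frac{p}{T\,m(\alpha)}+o(1)\Big)\,\eta\log\frac1\eta,
\qquad \lambda_{\max}+\lambda_{\min}=O(\eta).\tag{6}
$$

**Interpretation.** A trajectory waits near $\Gamma$ for a random time, with mean about $Tm(\alpha)/\eta$, and then slips. Two trajectories with a small phase difference feel slightly different forcing, so their waiting times differ by about $1/\eta$ times that difference. They therefore slip at different values of $\zeta$, and $\Phi$ converts this back into a phase difference. Each slip with $\Phi'\neq0$ expands by a factor of order $1/\eta$.

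**Consequences for reliability.** System (1) has an ergodic stationary measure with a density [2, Part I, Prop. 3.1]. Theorem 1 therefore gives random SRB measures in case (a) and random sinks in case (b). In case (a), (6) shows that the Lyapunov dimension $1+\lambda_{\max}/|\lambda_{\min}|$ tends to 2.

## III. PHASE SLIPS, STIMULUS AMPLITUDE AND EXPANSION

This section proves Theorem 2. We unroll the torus into a cylinder and choose coordinates in which all large expansion occurs at the gluing of its ends.

The rescaling near $\Gamma$ and the use of an adapted frame go back to [8]. The idea of using noise to keep tangent vectors away from a contracted direction is central in [11].

Rescale time and $x$ so that $T=c=1$. To prove uniformity, it suffices to consider sequences $\eta\to0$ along which $\delta/\eta^2$ converges.

### Unrolling the torus

**Lemma 1.** *There is a smooth local diffeomorphism $\Pi:\mathbb S^1\times\mathbb R\to\mathbb T^2$ under which*
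$$
X=(1+S(x))\,\partial_\varphi+v(x)\,\partial_x .
$$
*Here $S(x)=\gamma x+O(x^2)$, $v(x)=x^2+O(x^3)$, and $v>0$ for $x\ne0$. Both functions are constant for large $|x|$. The map $\Pi$ sends $\{x=0\}$ onto $\Gamma$, and each of $\{x>0\}$ and $\{x<0\}$ diffeomorphically onto $\mathbb T^2\setminus\Gamma$.*

The constant $\gamma$ is the shear on $\Gamma$.

*Proof.* By Takens' theorem [15], a $C^\infty$ germ $f=x+x^2+O(x^3)$ is the time-one map of a $C^\infty$ field $v_0\partial_x$, with $v_0=x^2+O(x^3)$. Let $\tau(x)$ be the return time and put $\gamma=-\tau'(0)$. The field
$$
(1-\gamma x)^{-1}(\partial_\varphi+v_0\partial_x)
$$
has return map $f$. Its return time differs from $\tau$ by a function $e=O(x^2)$.

We solve $\psi\circ f-\psi=e$. Since $f^j-x^j=jx^{j+1}+\cdots$, where $f^j$ here denotes a power, there is a formal solution. Borel's lemma then reduces the problem to the case that $e$ is flat at 0. In that case use the iterates of $f$ to set
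$$
\psi=-\sum_{n\ge0}e\circ f^{n}\quad(x<0),\qquad \psi=\sum_{n\ge1}e\circ f^{-n}\quad(x>0).
$$
The iterates in these sums are $O((n+1/|x|)^{-1})$, and $v_0\partial_x$ commutes with composition by $f$. Hence every $(v_0\partial_x)^j\psi$ vanishes faster than any power of $x$, so $\psi$ is smooth.

Moving $\Sigma$ along the flow by means of $\psi$ makes the two return times equal. The flows are therefore smoothly conjugate near $\Gamma$.

Extend $S$ and $v$ as stated, and extend the conjugacy along orbits. Injectivity on each half-cylinder follows by flowing into the original neighborhood. Surjectivity follows from (H1). ∎

Let $G:\{x>0\}\to\{x<0\}$ be the diffeomorphism satisfying $\Pi\circ G=\Pi$. It commutes with the flow, so we can fix $L\ge2$ with
$$
E_-:=G\{x=L\}\subset\{-1<x<0\},\qquad E_+:=G^{-1}\{x=-L\}\subset\{0<x<1\}.
$$
Lift (4) to $|x|\le L$, and apply $G^{\pm1}$ whenever the solution reaches $x=\pm L$. A passage to the boundary followed by this gluing will be called a *step*.

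After multiplying $Z$ by a constant, the lifted equation is
$$
dq=(X+\eta^2V)\,dt+\eta^{3/2}Z\circ dW,
$$
where $V=\delta Y/\eta^2$ converges smoothly. Write $\sigma(\varphi)=(Zx)(\varphi,0)$ and $n(\varphi)=(Vx)(\varphi,0)$. Since $dx=\ell$ on $\Gamma$,
$$
\int\sigma^2d\varphi=1,\qquad \int n\,d\varphi=\alpha,\qquad
\kappa^2:=\int(\sigma')^2d\varphi>0.\tag{7}
$$

On the two half-cylinders define
$$
\Theta_\pm=\varphi-\int_{\pm L}^x\frac Sv,\qquad t_\pm=\int_{\pm L}^x\frac1v .
$$
All four functions increase at unit speed along $X$, so $\zeta=\Theta_+-t_+$ labels orbits. The expansion $t_+=-1/x+c'\log x+c''+o(1)$ identifies it with the Fatou coordinate of Sec. II.

Because $G$ commutes with the flow, there are smooth functions $\Psi$ and $k$ with
$$
\Theta_-\circ G=\Theta_++\Psi(\zeta),\qquad t_-\circ G=t_++k(\zeta).\tag{8}
$$
Near $\Gamma$ we have $\Theta_\pm=\varphi-\gamma\log|x|+c_\pm+o(1)$, and $|x_{\pm N}|\sim1/N$. Thus $\Theta_-$ at crossing $N$, minus $\Theta_+$ at crossing $-N$, tends to a constant independent of the orbit. This difference equals $\Psi+t_N-t_{-N}$. Hence the limit in (5) exists, and $\Phi={\rm const}-\Psi$.

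### Where the expansion occurs

Introduce the slow time $s=\eta t$, the Brownian motion $B_s=\eta^{1/2}W_{s/\eta}$, and the coordinates
$$
\xi=\frac x\eta,\qquad u=\varphi-\int_0^x\frac{S}{v+\eta^2},\qquad y=\int_0^x\frac{\eta}{v+\eta^2}.
$$
As $\eta\to0$, $y\to\arctan\xi$ smoothly on bounded sets of $\xi$. Also, $y\to\pm\pi/2$ uniformly on compact sets where $\pm x>0$.

We measure tangent vectors $w=(w_u,w_y)$ in the Euclidean norm of the coordinates $(u,y)$.

**Lemma 2.** *The lifted equation has the Itô form*
$$
du=(\eta^{-1}+a^u)\,ds+\sigma^u\,dB,\qquad dy=(1+a^y)\,ds+\sigma^y\,dB.\tag{9}
$$
*The functions $a^u,\sigma^u,a^y,\sigma^y$ and their first derivatives in $(u,y)$ are bounded uniformly in $\eta$. Moreover, $|a^y|+|\sigma^y|\le C/(1+\xi^2)$.*

*Proof.* Let $r=(x^2+\eta^2)^{1/2}$. Say that a family of functions $F$ belongs to $\mathcal S_j$ if
$$
|\partial_\varphi^{\,i}(r\partial_x)^lF|\le C_{il}(\eta/r)^j\qquad\text{for all }i,l\ge0.
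$$
Fixed smooth functions belong to $\mathcal S_0$. So do $S/r$, $(v+\eta^2)/r^2$ and the reciprocal of the latter. Consequently, for any smooth field $U$,
$$
\eta Uu\in\mathcal S_1,\qquad \eta Uy\in\mathcal S_2,\qquad \eta U\,\mathcal S_j\subset\mathcal S_{j+1}.
$$
The generator in slow time is
$$
\eta^{-1}\partial_u+\partial_y+\eta(V-\partial_x)+\tfrac12(\eta Z)^2 .
$$
It follows that $a^u,\sigma^u\in\mathcal S_1$ and $a^y,\sigma^y\in\mathcal S_2$.

Finally, $\partial_u=\partial_\varphi$ preserves $\mathcal S_j$, while $\partial_y=\eta^{-1}[S\partial_\varphi+(v+\eta^2)\partial_x]$ maps $\mathcal S_j$ into $\mathcal S_{j-1}$. ∎

Thus, between gluings, the derivative $M(s)$ of the stochastic flow solves a linear equation with uniformly bounded coefficients.

**Lemma 3.** *In the coordinates $(u,y)$, the derivative $J$ of either gluing satisfies $C^{-1}\le|\det J|\le C$ and $\|J^{\pm1}\|\le C/\eta$. At $x=L$,*
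$$
J=\frac{\Phi'(\zeta)}{\eta}\begin{pmatrix}0&1\\0&0\end{pmatrix}+O(1).\tag{10}
$$

*Proof.* By (8), the derivative of $G$ in the coordinates $(\Theta_\pm,\eta t_\pm)$ is
$$
\begin{pmatrix}1-\Phi'&\Phi'/\eta\\ \eta k'&1-k'\end{pmatrix}.
$$
Its determinant is nonzero and independent of $\eta$. On compact sets with $x\ne0$,
$$
du=d\Theta_\pm+O(\eta^2)\,dt_\pm,\qquad dy=(1+O(\eta^2))\,\eta\,dt_\pm .
$$
The change of basis is therefore $I+O(\eta)$, which gives all the assertions. ∎

### Passage through the bottleneck

Let $s_*$ be the slow time at which $|x|$ first reaches $L$.

**Lemma 4.** *As $\eta\to0$, uniformly over the indicated starting points:*

*(i) $\mathbb E s_*^2\le C$ from every point.*

*(ii) From $x\ge-1$, the probability of exit at $-L$ tends to 0.*

*(iii) From $E_-$, $\mathbb E s_*=m(\alpha)+o(1)$.*

*(iv) With the supremum taken over starting points on $\{x=0\}$ and all $w(0)\ne0$,*
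$$
\lim_{\vartheta\to0}\ \limsup_{\eta\to0}\ \sup\ \mathbb P\big(|w_y(s_*)|\le\vartheta|w(s_*)|\big)=0 .
$$

*Proof. Averaging.* Let $(w_1,w_2)$ be the components of $w$ in the coordinates $(\varphi,\xi)$. For bounded $\xi$, up to coefficients of size $O(\eta)$,
$$
\begin{aligned}
d\xi&=(\xi^2+n(\varphi))\,ds+\sigma(\varphi)\,dB,\\
dw_1&=\gamma w_2\,ds,\\
dw_2&=(2\xi w_2+n'(\varphi)w_1)\,ds+\sigma'(\varphi)w_1\,dB.
\end{aligned}
$$
Meanwhile $d\varphi=(\eta^{-1}+O(1))\,ds+O(\eta)\,dB$.

Let $\mathcal L_\varphi$ be the generator of the displayed system with $\varphi$ frozen, and let $\bar{\mathcal L}$ be its average over $\varphi$. Given a smooth compactly supported $F(\xi,w_1,w_2)$, choose $F_1$ periodic in $\varphi$ with $\partial_\varphi F_1=\bar{\mathcal L}F-\mathcal L_\varphi F$. The full generator sends $F+\eta F_1$ to $\bar{\mathcal L}F+o(1)$.

By (7) and $\int n'=\int\sigma\sigma'=0$, every weak limit therefore solves
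$$
d\xi=(\alpha+\xi^2)\,ds+dB_1,\qquad dw_1=\gamma w_2\,ds,\qquad dw_2=2\xi w_2\,ds+\kappa w_1\,dB_2\tag{11}
$$
while $\xi$ is finite. Here $B_1$ and $B_2$ are *independent*. The same argument applies jointly to two tangent vectors, and hence to $M$.

*Proof of (i)–(iii).* Extend (9) beyond the ends of the cylinder by freezing the $y$-dependence of its coefficients. The processes $y$ are tight by Lemma 2. Where $|\xi|\ge\xi_0$, their coefficients are within $O(\xi_0^{-2})$ of those of $dy=ds$. Combining this with the averaging above and letting $\xi_0\to\infty$, we find that $y$ converges in law to the solution of
$$
dy=[1+(\alpha-1)\cos^2y-\sin y\cos^3y]\,ds+\cos^2y\,dB_1
$$
on $|y|\le\pi/2$, continued by $dy=ds$ outside. These coefficients are Lipschitz.

The limit crosses $\pi/2$ as soon as it reaches it. Hence the hitting time of the upper end converges in law.

Put $U(\xi)=\alpha\xi+\xi^3/3$. The standard formula for one-dimensional diffusions gives the limiting mean passage time from $y=-\pi/2$ as
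$$
2\iint_{\xi'<\xi}e^{2U(\xi')-2U(\xi)}\,d\xi'\,d\xi=m(\alpha).
$$
To evaluate the integral, set $h=\xi-\xi'$ and integrate the Gaussian in $(\xi+\xi')/2$. This expression is classical [17]. From other starting points the mean is smaller.

It follows that $\mathbb P(s_*>4m(\alpha))\le\frac12$ for small $\eta$, uniformly in the starting point. The Markov property then gives a uniform exponential tail, which proves (i).

For (ii), let $d=(-1-x)_+$. In the original time, the generator applied to $d^4$ is at most $-c_1d^3+C\eta^3d^2\le C'\eta^9$. The mean duration is $O(1/\eta)$, so exit at $-L$ has probability $O(\eta^8)$.

Convergence in law, together with (i) and (ii), gives (iii).

*Proof of (iv).* By Lemma 2, the matrices $M$ and $M^{-1}$, stopped at $s_*$, are tight. Every limit of $M$ is thus continuous and invertible up to and including $s_*$. By compactness and the portmanteau theorem, it suffices to prove that $w_y(s_*)\ne0$ almost surely in the limit (11). In that limit,
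$$
w_y=\frac{w_2}{1+\xi^2},\qquad w_u=w_1-\gamma\xi w_y .
$$
If $\gamma=0$ and $w_1(0)=0$, then $w_u\equiv0$, and invertibility gives the claim.

Otherwise, let $s_1$ be the exit time of $\xi$ from $(-1,1)$. Condition on $B_1$ and on the increments of $B_2$ after $s_1$. Then $w_y(s_*)$ is a fixed nonzero linear form in $(w_1,w_2)(s_1)$.

On $[0,s_1]$ write $B_2(s)=Ns+\tilde B(s)$, where $\tilde B$ is a Brownian bridge and $N$ is an independent Gaussian. Condition on $\tilde B$ as well. Replacing $w_2$ by $w_2-\kappa w_1B_2$ turns the tangent equation into a linear ODE, so its solution is smooth in $N$. The Wronskian $\mathcal W=w_1\partial_Nw_2-w_2\partial_Nw_1$ satisfies
$$
\mathcal W'=2\xi\,\mathcal W+\kappa w_1^2,\qquad \mathcal W(0)=0 .
$$
Either $w_1(0)\neq0$ or $w_1'(0)=\gamma w_2(0)\ne0$. Hence $\mathcal W(s_1)>0$ for every $N$.

All zeros of $N\mapsto w_y(s_*)$ are therefore simple. They form a countable set, which the Gaussian $N$ avoids almost surely. ∎

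### The phase at which a slip occurs

Let $\zeta_*$ be the value of $\zeta$ on exit at $x=L$.

**Lemma 5.** *Uniformly over starting points in $E_-$,*
$$
\lim_{\vartheta\to0}\liminf_{\eta\to0}\mathbb P(|\Phi'(\zeta_*)|\ge\vartheta)\ge p,\qquad
\liminf_{\eta\to0}\mathbb P(|\Phi'(\zeta_*)|\le\eta)\ge1-p .
$$

*Proof.* Fix a large $A$. By Lemma 4(ii) and the strong Markov property, we may start at $x=\eta^{3/5}/A$.

Use the original time $t$, and write $\Theta=\Theta_+$ and $R=-t_+$. Then
$$
\zeta=\Theta+R,\qquad 1+R\asymp1/x,\qquad R_0\sim A\eta^{-3/5},
$$
and exit occurs at $R=0$. Below, $O_P$ denotes a bound in probability, uniform in the starting point for fixed $A$.

Let $t_*$ be the first time at which
$$
R_t=0,\quad\text{or}\quad|R_t-R_0+t|=\eta^{-1/10},\quad\text{or}\quad|\Theta_t-\Theta_0-t|=\eta^{1/2}.
$$
Until then, both $t$ and $1/x$ are $O(\eta^{-3/5})$. Derivatives of order $j=1,2$ of $\Theta$ and $R$ are $O(x^{-j})$ and $O(x^{-j-1})$, respectively. Put $H=ZR$. Itô's formula and Doob's inequality give, uniformly for $t\le t_*$,
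$$
\begin{aligned}
\Theta_t-\Theta_0-t&=O_P(\eta^{3/5}),\\
R_t-R_0+t&=\eta^{3/2}\int_0^tH\,dW+O(\eta^{1/5})=O_P(1).
\end{aligned}
$$
So $t_*$ is the exit time with probability tending to 1.

As a function of $(\Theta,R)$, $H$ satisfies
$$
|H|+|\partial_\Theta H|\le C(1+R)^2,\qquad|\partial_RH|\le C(1+R).
$$
Compare it with the deterministic function $H^0_t=H(\Theta_0+t,R_0-t)$. For $t\le\min(t_*,R_0)$ we have $|H-H^0|\le C\eta^{-7/10}$. When $t_*$ is the exit time, the interval between $t_*$ and $R_0$ has length at most $\eta^{-1/10}$. On that interval, the remaining integrand is $O(\eta^{-1/5})$.

On this event, the difference between $\eta^{3/2}\int_0^{t_*}H\,dW$ and $\eta^{3/2}\int_0^{R_0}H^0dW$ thus has quadratic variation $O(\eta)$. Consequently,
$$
\zeta_*=\hat\zeta+O_P(\eta^{1/5}),\qquad \hat\zeta=\zeta_0+\eta^{3/2}\int_0^{R_0}H_t^0\,dW .\tag{12}
$$

The variable $\hat\zeta$ is Gaussian. For $t\le R_0/2$, the noiseless orbit has $x\asymp1/R_0$, $\dot\varphi=1+o(1)$ and $H^0=-(\sigma(\varphi)+o(1))/v(x)$. By (7), the variance of $\hat\zeta$ is at least $c_1A^5$ for small $\eta$, with $c_1>0$ independent of $A$. Its density modulo 1 is therefore uniformly close to 1 when $A$ is large. The first assertion follows from (12) and continuity of $\Phi'$.

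The non-isolated zeros of $\Phi'$ have measure $1-p$. By Rolle's theorem, all derivatives of $\Phi'$ vanish at such a zero. If $\hat\zeta$ is one of them and $|\zeta_*-\hat\zeta|\le\eta^{1/10}$, Taylor's formula gives $|\Phi'(\zeta_*)|\le C\eta^2$. Letting $A\to\infty$ proves the second assertion. ∎

### Proof of Theorem 2

Put $\Lambda=\log(1/\eta)$, and let $\Delta$ be the change in $\log|w|$ over one step. By Lemmas 2 and 4(i), the change before the gluing has uniformly bounded second moment. By Lemma 3, the gluing contributes at most $\Lambda+C$ in absolute value.

For a step starting in $E_-$, consider two disjoint events at an exit through $x=L$.

- If $|\Phi'(\zeta_*)|\ge\vartheta$ and $|w_y|\ge\vartheta|w|$, then by (10) the gluing contributes $\Lambda+O_\vartheta(1)$.
- If $|\Phi'(\zeta_*)|\le\eta$, then $J$ and $J^{-1}$ are bounded, so it contributes $O(1)$.

Apply Lemma 5, and apply Lemma 4(iv) at the first visit to $x=0$. As $\eta\to0$ and then $\vartheta\to0$, the probabilities of these events tend to $p$ and $1-p$. Uniformly over starting points in $E_-$ and initial vectors, we obtain
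$$
\mathbb E\Delta=(p+o(1))\Lambda,\qquad \mathbb Es_*=m(\alpha)+o(1).
$$

Every step satisfies $\mathbb E\Delta^2\le C\Lambda^2$ and $\mathbb Es_*^2\le C$. Every step after the first ends in $E_+$ with conditional probability $o(1)$, by Lemma 4(ii).

Now fix $\eta$ and apply the strong law for martingale differences. Almost surely, steps starting in $E_+$ have upper frequency $o(1)$. All limit points of the averages of $\Delta$ and $s_*$ are then $(p+o(1))\Lambda$ and $m(\alpha)+o(1)$, respectively.

For fixed $\eta$, our norm is equivalent to a Riemannian norm on the torus. A step lasts $Ts_*/\eta$ in the time units of (4). Applying these estimates to a basis of tangent vectors proves the first formula in (6).

By Lemmas 2, 3 and 4(i), the change in the logarithm of the Jacobian over a step has bounded second moment. The same argument gives $\lambda_{\max}+\lambda_{\min}=O(\eta)$. ∎

## IV. GEOMETRY OF THE TWO-CELL NETWORK

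We now prove Theorem 1. Write
$$
\nu=\omega_1/\omega_2<1,\qquad \chi=\operatorname{arccot}(a_{\rm ff}/2\omega_1)\in(0,\pi/2).
$$
For $a_{\rm fb}\ge0$, both phases increase in the zero-input flow. Let $f_b$ and $\tau_b$ be the return map and return time for the section $\{\theta_1=-b\}$, with coordinate $x=\theta_2$. Lift $f_b$ so that 1:1 cycles are fixed points.

### *Where does locking begin?*

Suppose that cell 1 emits a pulse while $\theta_2$ stays outside $[-b,b]$. With $\theta_1=bt'$,
$$
\frac{d\theta_2}{dt'}=\frac b\nu+\frac{a_{\rm ff}}{\omega_1}g_1(t')z(\theta_2),\qquad -1\le t'\le1 .
$$
The resulting map is analytic in the initial phase and the parameters, including at $b=0$. Since $d(-\cot\pi\theta)=d\theta/z(\theta)$, the pulse at $b=0$ lowers $\cot\pi\theta_2$ by $a_{\rm ff}/\omega_1$. Likewise, a pulse from cell 2 lowers $\cot\pi\theta_1$ by $a_{\rm fb}/\omega_2$.

Take $b=0$ and $x\in(0,1)$. Let $\tilde x$ be the phase that cell 2 has left to travel after receiving its pulse. It spikes when $\theta_1=\nu\tilde x$. Let $\tilde y$ be the phase that cell 1 has left to travel after that spike. Then
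$$
\cot\pi x+\cot\pi\tilde x=2\cot\chi,\qquad
\cot\pi\nu\tilde x+\cot\pi\tilde y=a_{\rm fb}/\omega_2 .\tag{13}
$$
If $\tilde y<\nu$, cell 1 spikes next, and
$$
f_0(x)=\tilde y/\nu,\qquad \tau_0(x)=(\tilde x+f_0(x))/\omega_2.
$$
Otherwise $f_0(x)\ge1>x$. The map $f_0$ extends continuously across coincident spikes because $z(0)=0$, and $f_0(0)>0$.

Define $h(\cot\vartheta)=\cot\nu\vartheta$ for $0<\vartheta<\pi$. Then $h'>0$. Because $\vartheta\cot\vartheta$ is strictly decreasing,
$$
h''/h'=2\sin^2\vartheta\,(\nu\cot\nu\vartheta-\cot\vartheta)>0.
$$
Jensen's inequality and the first equation in (13) give
$$
\cot\pi\nu x+\cot\pi\nu\tilde x\ge2\cot\nu\chi,
$$
with equality only at $x=\tilde x=x^*:=\chi/\pi$.

Set $a_{\rm fb}=2\omega_2\cot\nu\chi$. The second equation in (13) now gives $f_0(x)\ge x$, with equality only at $x^*$. Differentiating (13) at that point yields
$$
f_0'=1,\qquad f_0''=4\pi(\nu\cot\nu\chi-\cot\chi)>0,\qquad \partial_{a_{\rm fb}}f_0<0,\qquad \tau_0'=0 .
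$$

Apply the implicit function theorem to $(f_b-x,\ f_b'-1)$ in the variables $(x,a_{\rm fb})$. For small $b$, it gives a nondegenerate saddle-node at a parameter $a^*(b)$ satisfying (3), with $\beta<0$. By convexity, there is no other fixed point near $x^*$.

As $b\to0$ along this curve, $f_b\to f_0$ except possibly at the finitely many points that produce coincident spikes. The maps are monotone and the limit is continuous, so the convergence is uniform. There are therefore no fixed points away from $x^*$ either. This proves (H1).

The slope $d\theta_2/d\theta_1$ is nonincreasing in $a_{\rm fb}$. Together with $\beta<0$, this shows that there is no 1:1 cycle for $0\le a_{\rm fb}<a^*$.

Finally, $\ell(\partial_{\theta_1})\ne0$, because $\ell(X)=0$ and $\dot\theta_2>0$. Thus $\ell(Z)$ vanishes exactly when cell 1 spikes. This proves (H2).

### *Why is the slip delay not constant?*

At $b=0$, exactly one slipping orbit contains coincident spikes, namely the orbit through $x=0$. The others are parametrized by the interval $I_0=(0,f_0(0))$.

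Let $I\subset I_0$ be a compact interval. For small $b$, orbits through $I$ have no overlapping pulses, and
$$
\frac{d\Phi_b}{dx}=\sum_{n\in\mathbb Z}(\tau_b\circ f_b^{\,n})'(x).\tag{14}
$$
Each term is analytic. Near the fixed point, use the coordinate $\varpi=-1/[c(x-x^*(b))]$. In it, the return map is $\varpi+1+O(1/\varpi)$, with derivative $1+O(\varpi^{-2})$, uniformly in $b$.

The terms of (14) are therefore $O(n^{-2})$, uniformly for small $b\ge0$, on a complex neighborhood of $I$. Hence $d\Phi_b/dx$ is analytic there and converges to $d\Phi_0/dx$. The same estimates give convergence of $d\zeta/dx$.

To see that $\Phi_0$ is not constant, consider orbits close to the exceptional one. Just before the nearly coincident spikes, suppose that free motion would bring the cells to phase 0 at times $t$ and $t+d$. Let $P_i(d)$ be the time by which the exchange of pulses advances cell $i$. Afterwards, the offset between the cells is $d'=d+P_1-P_2$.

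Summing return times over the past and the future, as in (14), gives
$$
\Phi_0=-P_1(d)+H_{\rm past}(d)+H_{\rm fut}(d'),\tag{15}
$$
where $H_{\rm past}$ and $H_{\rm fut}$ are analytic near 0. The two sums converge separately because $\tau_0'(x^*)=0$.

A pulse changes the clock $e=\theta_i/\omega_i$ of cell $i$ to $e+A_ie^2+A_i^2e^3+O(e^4)$, where
$$
A_1=\pi a_{\rm fb}\,\omega_1/\omega_2,\qquad A_2=\pi a_{\rm ff}\,\omega_2/\omega_1 .
$$
If $d>0$, cell 2 receives its pulse at clock value $-d$, and then cell 1 receives its pulse at $d-P_2$. If $d<0$, cell 1 receives its pulse at $d$, and then cell 2 at $-d-P_1$. With $d_+=\max(d,0)$, the two cases combine into
$$
\begin{aligned}
P_1&=A_1d^2+A_1^2d^3-2A_1A_2\,d_+^3+O(d^4),\\
P_2&=A_2d^2+(2A_1A_2-A_2^2)d^3-2A_1A_2\,d_+^3+O(d^4).
\end{aligned}
$$
The terms in $d_+^3$ cancel in $d'$. Substitution in (15) gives
$$
\Phi_0=(\text{a cubic polynomial in }d)+2\pi^2a_{\rm ff}a_{\rm fb}\,d_+^3+O(d^4).\tag{16}
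$$
Since $a_{\rm ff}a_{\rm fb}\ne0$, $\Phi_0$ cannot be constant on $I_0$. The obstruction requires both connections, in agreement with the absence of unreliability in one-way networks [1,2].

By analyticity, $d\Phi_b/dx$ has only finitely many zeros in $I$ for small $b$. Thus $p>0$. Letting $I$ exhaust $I_0$ shows, moreover, that $p\to1$ as $b\to0$.

Theorem 2, with $\delta=a_{\rm fb}-a^*$, now gives part (a), where
$$
C_1=\frac{2p\,(c^2D)^{1/3}}{3T},\qquad C_2=\frac{c|\beta|}{(c^2D)^{2/3}} .
$$

### *The locked side is reliable*

Part (b) is the familiar weak-noise reliability of a limit cycle [3]. We include a proof that controls excursions away from the cycle.

For $a_{\rm fb}$ slightly above $a^*$, there are exactly two cycles, $\Gamma_s$ and $\Gamma_u$, and both are hyperbolic. Near them, choose smooth coordinates with $\dot\varphi=1$ and, respectively, $\dot x=-k_sx$ or $\dot x=k_ux$, where $k_s,k_u>0$. Write $Z=\rho\,\partial_\varphi+\sigma\,\partial_x$. Let $\langle\cdot\rangle$ denote the average over the relevant cycle, and let $\mathcal L$ be the generator.

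First we show that, for any small fixed neighborhood $U$ of $\Gamma_s$,
$$
\mu(U^c)=O(\epsilon^4).\tag{17}
$$
Choose a smooth $F$ equal to $x^6$ near $\Gamma_s$ and to ${\rm const}-x^2$ near $\Gamma_u$, with $XF<0$ off the cycles. Near $\Gamma_u$, add a cut-off term $\epsilon^2F_1(\varphi)$ with $F_1'=\sigma(\varphi,0)^2-\langle\sigma^2\rangle$. As in the proof of (H2), $\langle\sigma^2\rangle>0$.

Outside $U$, we then have $\mathcal L(F+\epsilon^2F_1)\le-c_1\epsilon^2$. Inside $U$, the same quantity is at most $-6k_sx^6+C\epsilon^2x^4\le C'\epsilon^6$. Integration against $\mu$ proves (17).

Next, $\rho$ is not constant on $\Gamma_s$. If it were, it would vanish, because $z(0)=0$. This would force $\partial_{\theta_1}\varphi=0$ on the cycle. Differentiating $X\varphi=1$ in $\theta_1$ would then give $g'(\theta_1)z(\theta_2)\partial_{\theta_2}\varphi\equiv0$ there. That is impossible, since $X\varphi=1$ also forces $\partial_{\theta_2}\varphi\ne0$.

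Choose a metric with $|w|^2=w_\varphi^2+\iota w_x^2$ near $\Gamma_s$, where $\iota>0$. Let $\vartheta$ be the angle between $w$ and $\partial_\varphi$. Lifting the fields to tangent vectors, we have $X\log|w|=-k_s\sin^2\vartheta$. At $x=0$, $w_x=0$,
$$
Z^2\log|w|=\rho\rho_{\varphi\varphi}+(\sigma\rho_x)_\varphi+\iota\sigma_\varphi^2 .
$$
The average of this expression is $-\langle\rho_\varphi^2\rangle+\iota\langle\sigma_\varphi^2\rangle$. For small $\iota$ it is negative; call it $-4c_2$.

Add a term $\epsilon^2F_2(\varphi)$ to remove the oscillating part. For small $U$ and $\epsilon$, we obtain on $U$
$$
\mathcal L(\log|w|+\epsilon^2F_2)\le-k_s\sin^2\vartheta+\epsilon^2\big(-2c_2+C|x|+C|\sin\vartheta|\big)+C\epsilon^4\le-c_2\epsilon^2 .
$$
Outside $U$, this drift is bounded. The martingale part has a bounded integrand, so the ergodic theorem and (17) give $\lambda_{\max}\le-c_2\epsilon^2+O(\epsilon^4)$.

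### *The quasi-periodic side*

A $C^\infty$ circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation [18]. By Fourier series, the return time is then smoothly cohomologous to a constant. The flow is thus conjugate to a linear one.

In the corresponding flat metric, $\log|w|$ has drift $O(\epsilon^2)$, which gives the bound in (c). The rotation number is continuous in $a_{\rm fb}$ and differs from its locked value below $a^*$. It therefore takes Diophantine values arbitrarily close to $a^*$. This completes the proof of Theorem 1. ∎

### *What is the role of shear?*

Suppose that $g$ is even. Then $(\theta_1,\theta_2,t)\mapsto(-\theta_1,-\theta_2,-t)$ is a symmetry of the zero-input system, and it preserves the unique cycle at $a^*$. On the section $\{\theta_1=0\}$, it gives $\tau(-f(x))=\tau(x)$. Differentiating at the fixed point yields $\tau'=0$, so $\gamma=0$.

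Thus the critical cycle has no shear for symmetric pulses. For other pulses, $\gamma$ does not appear in (6). Shear may still matter at the finite amplitudes studied in [1,2], but it does not supply the leading term as $\epsilon\to0$.

**Conclusion.** For narrow pulses, the triple point observed in [1] is a rigorous feature of the two-cell network. The leading term of the exponent is the rate of phase slips, times the fraction $p$ of slips that expand, times $\log(1/\eta)$. The same formula holds at the edge of any locking interval satisfying (H1) and (H2). Explicit thresholds for pulse width and stimulus amplitude remain open.
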